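\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bM{\mathbb{M}}
\def\cH{\mathcal{H}}
\def\LH{\mathrm{L}(\mathcal{H})}
\def\fX{\mathfrak{X}}
\def\fM{\mathfrak{M}}
\def\fZ{\mathfrak{Z}}
\def\Av{\mathrm{Av}\,}
\def\ep{\varepsilon}

\begin{document}
\baselineskip=15pt
\title{Pinchings and conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Every conditional expectation from $\LH$ onto a continuous masa is a pointwise weak limit of conjugations by unitaries of the masa. It is a limit of pinchings exactly when it is invariant under transposition. For a masa in any von Neumann algebra with separable predual, all the conditional expectations onto it are proper if and only if the algebra is of type I. This settles a question going back to Kadison and Singer. We also compute the image of an arbitrary unitary orbit under any conditional expectation onto a continuous masa of $\LH$.

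\section{The properness theorem}

Throughout, $\cH$ is a separable, infinite dimensional complex Hilbert space, von Neumann algebras have a separable predual, and ``weak'' means $\sigma$-weak. Let $\fX$ be a maximal abelian $\ast$-subalgebra (masa) of a von Neumann algebra $\fM$. A \emph{conditional expectation} onto $\fX$ is a unital positive $\fX$-bimodule map $\bE:\fM\to\fX$, not necessarily normal. A \emph{pinching} is a map $T\mapsto\sum_i P_iTP_i$, where the $P_i$ are finitely many orthogonal projections of $\fX$ with sum $I$.

A discrete masa of $\LH$ has only one conditional expectation, which extracts the diagonal. Kadison and Singer \cite{KS} discovered that a continuous masa has several, which they obtained as weak limits of pinchings. The results on diagonals in \cite{KeS} and \cite{BL} concern an arbitrary one of these maps, and one would like to know what they are. Does averaging over the masa produce all of them?

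Denote by $\mathcal{C}(T)$ the weakly closed convex hull of
$$
\{\,U^*TU\ :\ U \text{ a unitary of } \fX\,\}.
$$
It contains all the pinchings of $T$. We call $\bE$ \emph{proper} if $\bE(T)\in\mathcal{C}(T)$ for every $T\in\fM$. Proper expectations always exist, since the unitary group of $\fX$ is abelian, hence amenable. The notion, and the problem of the existence of improper expectations, go back to \cite{KS}. Our main result solves this problem for every masa.

\begin{theorem}\label{main}
Let $\fX$ be a masa in $\fM$. Every conditional expectation from $\fM$ onto $\fX$ is proper if and only if $\fM$ is of type ${\mathrm I}$.
\end{theorem}

Each implication has a stronger form. In $\LH$ no convex combination is needed. We can also treat the narrower meaning of properness, in which only pinchings are allowed. Write a continuous masa as $L^\infty(\Omega,\mu)$ acting on $\cH=L^2(\Omega,\mu)$, where $\mu$ is a nonatomic probability measure, and define the transpose of $T$ by $\langle T^{t}f,g\rangle=\langle T\bar g,\bar f\rangle$.

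\begin{theorem}\label{typeI}
Let $\bE$ be a conditional expectation from $\LH$ onto a continuous masa $\fX$. Then there is a net of unitaries $U_\alpha\in\fX$ such that
$$
U_\alpha^*TU_\alpha\to\bE(T)\quad\text{weakly, for all } T\in\LH.
$$
Furthermore, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\bE(T^t)=\bE(T)$ for all $T$.
\item[(ii)] $\bE$ is a pointwise weak limit of pinchings.
\item[(iii)] For each $T$, $\bE(T)$ is in the weak closure of the set of pinchings of $T$.
\end{itemize}
\end{theorem}

In the other types, properness fails as badly as it can.

\begin{theorem}\label{nontypeI}
Let $\fX$ be a masa in an algebra $\fM$ of type ${\mathrm{II}}$ or ${\mathrm{III}}$. There is a faithful normal state $\varphi$ with the following property. For every $\ep>0$, there exist a positive contraction $T\in\fM$ and a conditional expectation $\bE$ onto $\fX$ such that
$$
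\bE(T)=I\qquad\text{and}\qquad \varphi(U^*TU)\le\ep\quad\text{for all unitaries } U\in\fX.
$$
\end{theorem}

The closest earlier work is due to Akemann and Sherman \cite{AS}, who determined when a singly generated masa of a semifinite algebra has a unique conditional expectation. In a ${\mathrm{II}}_1$ factor they obtain nonnormal expectations. These are improper, because the normal expectation is constant on each $\mathcal{C}(T)$. This argument needs a normal expectation, and a continuous masa of $\LH$ has none. To our knowledge, the problem has remained open for $\LH$, and for general masas in types ${\mathrm{II}}_\infty$ and ${\mathrm{III}}$.

Section 2 proves Theorem \ref{typeI} and the type I half of Theorem \ref{main}. Section 3 completes the results of \cite{KeS} and \cite{BL} on the diagonals of a unitary orbit for a continuous masa. Theorem \ref{nontypeI} is proved in Section 4, and Section 5 raises two questions.

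\section{Weak limits of conjugations}

In the next two subsections, $\fX=L^\infty(\Omega,\mu)$ is a continuous masa of $\LH$ and $\bE$ is a conditional expectation onto $\fX$. We call $\bE$ \emph{symmetric} if it satisfies condition (i) of Theorem \ref{typeI}. We use the state
$$
\psi(T)=\int \bE(T)\,\mathrm{d}\mu .
$$
Recall that $\bE$ vanishes on compact operators. Indeed, a pinching of $T$ has the same expectation as $T$, and a rank one operator has pinchings of arbitrarily small norm.

\subsection{A rounding lemma}

We first approximate $\psi$ by sums of vector functionals with constant diagonal.

\begin{lemma}\label{flat}
Let $T_1,\dots,T_n\in\LH$ and $\eta>0$. There exist functions $f_1,\dots,f_N$ such that $\sum_j|f_j|^2=1$ a.e.\ and
$$
\Big|\sum_j\langle T_if_j,f_j\rangle-\psi(T_i)\Big|<\eta,\qquad i=1,\dots,n.
$$
If $\bE$ is symmetric, the $f_j$ can be taken real valued.
\end{lemma}

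\begin{proof}
Consider the states $\omega(T)=\sum_j\langle Tg_j,g_j\rangle$, the sum being finite, such that $|\omega(T_i)-\psi(T_i)|<\eta/2$ for all $i$. They form a convex set having $\psi$ in its weak$^*$ closure. The restriction of $\omega$ to $\fX$ has density $w=\sum_j|g_j|^2$, and that of $\psi$ has density $1$. Thus $1$ is in the weak closure in $L^1$ of this convex set of densities, and hence in its norm closure.

Choose $\omega$ with $\|w-1\|_1$ small. Put $f_j=g_j/\sqrt w$ where $w>0$, and $(f_1,f_2,\dots)=(1,0,\dots)$ where $w=0$. Then
$$
\sum_j\|f_j-g_j\|^2=\int(1-\sqrt w)^2\,\mathrm{d}\mu\le\|1-w\|_1 ,
$$
which gives the first assertion.

If $\bE$ is symmetric, apply this to the $T_i$ and their transposes, and replace each $f_j$ by its real and imaginary parts. This works because, for $f=a+ib$ with $a,b$ real,
$$
2\langle Ta,a\rangle+2\langle Tb,b\rangle=\langle Tf,f\rangle+\langle T^tf,f\rangle .\qedhere
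$$
\end{proof}

The main point is to replace the family $(f_j)$ by a single unimodular function. Doing so in one step would in general lose a constant factor, as in Grothendieck's inequality. We use instead small random steps which slow down near the unit circle. The idea is borrowed from random walk rounding in combinatorial optimization \cite{LM,ABG}. Here nothing is lost, because $\psi$ vanishes on compact operators.

\begin{lemma}\label{round}
Let $T_1,\dots,T_n$ be selfadjoint contractions with $\bE(T_i)=0$, and let $\ep>0$. There is a function $U$ such that $|U|=1$ a.e.\ and $|\langle T_iU,U\rangle|<\ep$ for all $i$. If $\bE$ is symmetric, $U$ can be taken real valued.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and $0<\theta<1$. Put $Q_i(u)=\langle T_iu,u\rangle$ and
$$
F(u)=\|u\|^2-\lambda\sum_{i=1}^nQ_i(u)^2,
$$
where $\|\cdot\|$ is the norm of $L^2$. Let $F^*$ be the supremum of $F$ on the set $\{u:|u|\le1 \text{ a.e.}\}$. Choose $u$ in this set with $F(u)>F^*-\theta^3$. Since $F^*\ge F(0)=0$, we have
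\begin{equation}\label{smallQ}
Q_i(u)^2\le2/\lambda .
\end{equation}
We shall show that $h=1-|u|$ has a small norm.

The state $\psi$ vanishes on $hT_ih$, and on the rank one operator $f\mapsto\langle f,hT_iu\rangle hT_iu$. So Lemma \ref{flat} gives $f_1,\dots,f_N$ with $\sum_j|f_j|^2=1$ and, for all $i$,
\begin{equation}\label{choice}
\Big|\sum_jQ_i(hf_j)\Big|\le\theta,\qquad\sum_j|\langle hf_j,T_iu\rangle|^2\le\theta^2 .
\end{equation}
Let $g=\sum_j\pm f_j$, and write $\Av$ for the average over all choices of signs. Pointwise, $\Av|g|^2=1$ and $\Av|g|^4\le3$. Split $hg=w+r$, where $w=hg\,{\bf 1}_{\{|g|\le1/\theta\}}$. Then
$$
\Av\|r\|^2\le\theta^2\,\Av\!\int|g|^4\,\mathrm{d}\mu\le3\theta^2 .
$$
We have $|Q_i(w)-Q_i(hg)|\le2\|g\|\,\|r\|$, and $w$, $r$ have disjoint supports. With \eqref{choice} we get
\begin{align*}
\Av\|w\|^2&\ge\|h\|^2-3\theta^2, & |\Av Q_i(w)|&\le5\theta,\\
\Av|\langle T_iu,w\rangle|^2&\le8\theta^2, & \Av Q_i(w)^2&\le3 .
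\end{align*}

Now set $v=u+\theta w$. Then $|v|\le|u|+h=1$. Reversing all the signs changes $w$ into $-w$, so terms which are odd in $w$ have average zero. Hence
$$
\Av\|v\|^2\ge\|u\|^2+\theta^2\|h\|^2-3\theta^4 .
$$
Similarly, from $Q_i(v)=Q_i(u)+2\theta\,\mathrm{Re}\langle T_iu,w\rangle+\theta^2Q_i(w)$ and $|Q_i(u)|\le1$,
$$
\Av Q_i(v)^2\le Q_i(u)^2+10\theta^3+32\theta^4+3\theta^4\le Q_i(u)^2+45\theta^3 .
$$
Therefore
$$
F(u)+\theta^3>F^*\ge\Av F(v)\ge F(u)+\theta^2\|h\|^2-3\theta^4-45n\lambda\theta^3,
$$
so that $\|h\|^2\le(4+45n\lambda)\theta$.

Write $u=|u|U$ with $|U|=1$. Then $\|U-u\|=\|h\|$, and \eqref{smallQ} gives
$$
|Q_i(U)|\le\sqrt{2/\lambda}+2\sqrt{(4+45n\lambda)\theta}.
$$
Take $\lambda$ large, then $\theta$ small. If $\bE$ is symmetric, the same proof runs with real valued functions throughout.
\end{proof}

\subsection{Proof of Theorem \ref{typeI}}

Let $T\in\LH$ and $f,g\in L^\infty$. The operator $S=\bar g\,(T-\bE(T))f$ satisfies $\bE(S)=0$, and so do its real and imaginary parts. For a unitary $U\in\fX$, regarded also as a vector of $\cH$,
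$$
\langle SU,U\rangle=\langle(U^*TU-\bE(T))f,g\rangle .
$$
By Lemma \ref{round}, any finite number of these quantities can be made arbitrarily small with the same $U$. Since $L^\infty$ is dense in $\cH$ and the operators $U^*TU$ are uniformly bounded, we obtain the net $(U_\alpha)$.

Assume (i). We can then take $U_\alpha=U_\alpha^*$, so that $\mathcal{P}_\alpha(T)=(T+U_\alpha TU_\alpha)/2$ is a pinching. Let $\mathcal{K}$ be the pointwise weak closure of the set of pinchings, and put
$$
\Phi_k=2^{-k}\,\mathrm{id}+(1-2^{-k})\,\bE .
$$
Clearly $\Phi_0\in\mathcal{K}$. Pinchings are weakly continuous and stable under composition. So if $\Phi_k\in\mathcal{K}$, then $\mathcal{P}_\alpha\circ\Phi_k\in\mathcal{K}$, and these maps converge to $(\Phi_k+\bE\circ\Phi_k)/2=\Phi_{k+1}$. Thus all the $\Phi_k$ belong to $\mathcal{K}$, and so does their limit $\bE$. This is (ii), which obviously implies (iii).

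Assume (iii), and let $S=T-T^t$. The relation $S^t=-S$ passes to the pinchings of $S$ and to their weak limits, hence to $\bE(S)$. But every element of $\fX$ equals its transpose. So $\bE(S)=0$, which is (i). \qed

\begin{remark}
Nonsymmetric expectations exist. Let $\Omega$ be the unit circle, and let $\bE(T)$ be the weak limit of $N^{-1}\sum_{k=1}^Nz^{-k}Tz^k$ along a free ultrafilter. If $P$ is the projection onto the Hardy space, then $\bE(P)=I$ and $\bE(P^t)=0$. Hence this expectation is not a limit of pinchings.
\end{remark}

\subsection{Algebras of type I}

\begin{cor}\label{corI}
If $\fM$ is of type ${\mathrm I}$, every conditional expectation onto a masa of $\fM$ is proper.
\end{cor}

\begin{proof}
First let $\fM$ be the algebra of all operators on a separable Hilbert space. Let $P_1,P_2,\dots$ be the minimal projections of $\fX$, which have rank one, and let $P_0=I-\sum_{k\ge1}P_k$. The operator $T'=\sum_{k\ge0}P_kTP_k$ is a weak limit of pinchings of $T$, so $\mathcal{C}(T')\subset\mathcal{C}(T)$. Moreover,
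$$
\bE(T)=\bE(P_0TP_0)+\sum_{k\ge1}P_kTP_k .
$$
If $P_0\ne0$, Theorem \ref{typeI} applies on the range of $P_0$. In all cases we get $\bE(T)\in\mathcal{C}(T')$.

In general, represent $\fM$ so that its commutant is its center $\fZ$. Then $\fX'\subset\fZ'=\fM$, so $\fX$ is maximal abelian among all operators. Averaging over the unitary group of $\fZ$ gives a conditional expectation $\mathbb{F}$ from all operators onto $\fM$. By the first case, $\bE\circ\mathbb{F}$ is proper, and so is its restriction $\bE$.
\end{proof}

We can now describe all the possible diagonals of a fixed operator.

\begin{cor}
Let $\fX$ be a continuous masa in $\LH$, let $A\in\LH$ and $X\in\fX$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $X=\bE(A)$ for some conditional expectation $\bE$ onto $\fX$.
\item[(ii)] $U_n^*AU_n\to X$ weakly for some sequence of unitaries $U_n\in\fX$.
\item[(iii)] $X\in\mathcal{C}(A)$.
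\end{itemize}
\end{cor}

\begin{proof}
The weak topology is metrizable on bounded sets, so (i) implies (ii) by Theorem \ref{typeI}. Clearly (ii) implies (iii). If (iii) holds, compactness gives a pointwise weak limit $\Phi$ of convex combinations of conjugations by unitaries of $\fX$, with $\Phi(A)=X$. Composing $\Phi$ with any conditional expectation onto $\fX$, we get (i).
\end{proof}

\section{Diagonals of a unitary orbit}

We now fix the expectation and move the operator in its full unitary orbit. Set
$$
\Delta_{\bE}(A)=\{\,\bE(UAU^*)\ :\ U\text{ a unitary of }\LH\,\}.
$$
For a continuous masa and a normal operator $A$, Kennedy and Skoufranis \cite{KeS} computed the norm closure of this set. Bourin and Lee \cite{BL} used the pinching theorem of \cite{B} to show, for an arbitrary $A$, that it contains every $X\in\fX$ whose spectrum lies in the interior of the essential numerical range $W_e(A)$. In fact the boundary is also attained, so the set is closed and does not depend on $\bE$.

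\begin{theorem}
Let $\bE$ be a conditional expectation from $\LH$ onto a continuous masa $\fX$. For every $A\in\LH$,
$$
\Delta_{\bE}(A)=\{\,X\in\fX\ :\ \sigma(X)\subset W_e(A)\,\}.
$$
\end{theorem}

\begin{proof}
The inclusion from left to right is in \cite{BL}. Indeed, for a character $\chi$ of $\fX$, the state $T\mapsto\chi(\bE(UTU^*))$ vanishes on compact operators, so its value at $A$ lies in $W_e(A)$.

Conversely, let $X\in\fX$ with $\sigma(X)\subset W_e(A)$. By the Weyl--von Neumann--Berg theorem \cite{Be}, $X$ is a compact perturbation of an operator $D$ which is diagonal in an orthonormal basis $(e_n)$, with eigenvalues $\lambda_n\in\sigma(X)$. For $S\subset\mathbb{N}$, let $P_S$ be the projection onto the span of $\{e_n:n\in S\}$.

Take an uncountable family of infinite subsets of $\mathbb{N}$ with finite pairwise intersections. The state $\psi$ of Section 2 vanishes on compact operators, so $\sum\psi(P_S)\le1$ over any finite subfamily. Hence $\psi(P_S)=0$ for some infinite set $S$. Then $\bE(P_S)=0$ and, by the Schwarz inequality, $\bE(P_ST)=\bE(TP_S)=0$ for all $T$.

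Since $\lambda_n\in W_e(A)$, we can choose inductively unit vectors $g_n$, orthogonal to $g_j$, $Ag_j$ and $A^*g_j$ for $j<n$, with $|\langle Ag_n,g_n\rangle-\lambda_n|<1/n$. As $S$ is infinite, there is a unitary $U$ such that $Ug_n=e_n$ for all $n\notin S$. The operator $(I-P_S)(UAU^*-D)(I-P_S)$ is compact. Therefore $\bE(UAU^*)=\bE(D)=X$.
\end{proof}

\section{Algebras of type II and III}

We look for projections which are small for all the states $\varphi(U^*\cdot U)$, but which support a state that is well spread over the masa.

\begin{prop}\label{key}
Let $\fX$ be a masa in an algebra $\fM$ of type ${\mathrm{II}}$ or ${\mathrm{III}}$. There is a faithful normal state $\varphi$ with the following property. For every nonzero projection $P\in\fX$ and every $\ep>0$, there exist a projection $Q\le P$ in $\fM$ and a normal state $\psi$ with $\psi(Q)=1$, such that
\begin{align}
\varphi(U^*QU)&\le\ep\,\varphi(P)&&\text{for all unitaries } U\in\fX,\label{thin}\\
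\psi(R)^2&\le2\,\frac{\varphi(RP)}{\varphi(P)}+\ep&&\text{for all projections } R\in\fX.\label{spread}
\end{align}
\end{prop}

\subsection{Construction of an improper expectation}

We first derive Theorem \ref{nontypeI} from Proposition \ref{key}. Choose increasingly fine finite partitions $\Pi_k$ of $I$ into nonzero projections, which together generate $\fX$. Apply the proposition to each $P\in\Pi_k$, with $\ep_k=4^{-k}\ep$, to get $Q_{k,P}$ and $\psi_{k,P}$. Set
$$
Q_k=\sum_{P\in\Pi_k}Q_{k,P},\qquad\psi_k=\sum_{P\in\Pi_k}\varphi(P)\,\psi_{k,P}.
$$
Then $\psi_k(Q_k)=1$ and $\varphi(U^*Q_kU)\le\ep_k$ for all unitaries $U\in\fX$. By convexity, $\psi_k(R)^2\le2\varphi(R)+\ep_k$ for all projections $R\in\fX$. Further, for $P\in\Pi_j$ with $j\le k$, we have $\psi_k(P)=\varphi(P)$ and $\psi_k(PY)=\psi_k(YP)$ for all $Y\in\fM$.

Let $\psi$ be a weak$^*$ cluster point of $(\psi_k)$. Since $\psi(R)^2\le2\varphi(R)$ on projections of $\fX$, the restriction of $\psi$ to $\fX$ is normal. It agrees with $\varphi$ on all the partitions, hence on $\fX$. For $X\in\fX$ and $Y\in\fM$, the Schwarz inequality bounds both $|\psi(XY)|$ and $|\psi(YX)|$ by $\|Y\|\varphi(X^*X)^{1/2}$. So the relation $\psi(XY)=\psi(YX)$ extends from the partitions to all $X\in\fX$.

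For $Y\ge0$, the functional $X\mapsto\psi(XY)$ on $\fX$ is therefore positive and dominated by $\|Y\|\varphi$. By the Radon--Nikodym theorem, the formula
$$
\varphi(X\,\bE(Y))=\psi(XY),\qquad X\in\fX,\ Y\in\fM,
$$
defines a conditional expectation $\bE$ onto $\fX$.

Finally, let $S_n=\sum_{k\le n}kQ_k$. As $t\mapsto t/(1+t)$ is operator monotone, the operators $S_n(I+S_n)^{-1}$ increase to a positive contraction $T$, and $T\ge\frac{k}{k+1}Q_k$ for every $k$. Hence $\psi_k(T)\to1$. Thus $\varphi(\bE(T))=\psi(T)=1$, and $\bE(T)=I$. On the other hand, $S_n(I+S_n)^{-1}\le S_n$ and $\varphi$ is normal, so
$$
\varphi(U^*TU)\le\sum_kk\ep_k\le\ep
$$
for all unitaries $U\in\fX$. This proves Theorem \ref{nontypeI}.

For $\ep<1$ we have $I\notin\mathcal{C}(T)$, so $\bE$ is improper. An algebra which is not of type I has a nonzero central summand of type II or III. An improper expectation on this summand can be completed by any expectation on the complementary one. Together with Corollary \ref{corI}, this proves Theorem \ref{main}.

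It remains to prove Proposition \ref{key}.

\subsection{A spreading lemma and the type II case}

\begin{lemma}\label{spreading}
Let $\omega$ be a normal state on $\fM$ and $\mathfrak{A}$ an abelian von Neumann subalgebra. Let $\mathfrak{N}\subset\fM$ be a $\ast$-subalgebra isomorphic to $\bM_n$, whose unit $N_0$ satisfies $\omega(N_0)=1$. Assume that $\omega(NY)=\omega(YN)$ for all $N\in\mathfrak{N}$ and $Y\in\fM$. Let $t_1,\dots,t_n\ge0$ have sum $1$. Then there are orthogonal minimal projections $F_1,\dots,F_n$ of $\mathfrak{N}$ such that the state
$$
\psi=\sum_{r=1}^nt_r\,n\,\omega(F_r\cdot F_r)
$$
satisfies $\psi(R)^2\le2\omega(R)$ for all projections $R\in\mathfrak{A}$.
\end{lemma}

\begin{proof}
Regard the restriction of $\omega$ to $\mathfrak{A}$ as a probability measure $\nu$. For a unit vector $v\in\bC^n$, let $F_v\in\mathfrak{N}$ be the corresponding minimal projection. The functional $X\mapsto n\omega(F_vX)=n\omega(F_vXF_v)$ on $\mathfrak{A}$ is positive and dominated by $n\omega$. Its density is a quadratic form in $v$, say $s\mapsto\langle h(s)v,v\rangle$, where $h(s)$ is a positive matrix. Summing over an orthonormal basis gives $\mathrm{Tr}\,h(s)=n$ a.e. For $v$ uniformly distributed on the sphere, the mean of $\langle hv,v\rangle^2$ is
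$$
\frac{(\mathrm{Tr}\,h)^2+\mathrm{Tr}\,h^2}{n(n+1)}\le2 .
$$
Take a Haar distributed orthonormal basis $(v_r)$ and put $w=\sum_rt_r\langle hv_r,v_r\rangle$. By convexity, the mean of $\int w^2\,\mathrm{d}\nu$ is at most $2$. Choose a basis for which $\int w^2\,\mathrm{d}\nu\le2$, and set $F_r=F_{v_r}$. Then $w$ is the density of $\psi$ on $\mathfrak{A}$, and the Schwarz inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in type ${\mathrm{II}}$]
Choose a faithful normal state $\varphi$ and a faithful normal semifinite trace $\tau$ with $\varphi\le\tau$. Approximate the state $\varphi(P\cdot P)/\varphi(P)$ within $\ep/2$ by a state $\omega=\tau(K\,\cdot)$, where $K=\sum_lc_lG_l$ is a finite positive combination of orthogonal projections $G_l\le P$ of finite trace.

Each algebra $G_l\fM G_l$ is of type ${\mathrm{II}}_1$, so it contains a unital copy of $\bM_n$ for every $n$. Adding these copies gives an algebra $\mathfrak{N}\simeq\bM_n$ which commutes with $K$ and has unit $G=\sum_lG_l$. Apply Lemma \ref{spreading} with $\mathfrak{A}=\fX$ and $(t_r)=(1,0,\dots,0)$, and put $Q=F_1$. Then $\psi(Q)=1$ and \eqref{spread} holds. Also $\varphi(U^*QU)\le\tau(Q)=\tau(G)/n$, which gives \eqref{thin} for large $n$.
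\end{proof}

\subsection{The type III case}

Now let $\fM\subset\LH$ be of type III, with center $\fZ$, and let $\varphi$ be any faithful normal state. Replacing $\fM$, $\fX$ and $\varphi$ by $P\fM P$, $\fX P$ and $\varphi(P\cdot P)/\varphi(P)$, we may assume $P=I$.

No nonzero projection $R\in\fX$ satisfies $\fX R=\fZ R$, since $R\fM R$ would then be abelian. By the Rokhlin--Maharam structure theorem for relatively nonatomic extensions \cite{M}, we may thus identify
$$
(\fX,\varphi)=(\fZ,\varphi)\,\overline{\otimes}\,(L^\infty[0,1],\mathrm{d}t).
$$
Let $P_{k,i}\in\fX$, $1\le i\le2^k$, correspond to the dyadic intervals of length $2^{-k}$. In the absence of a trace, we measure the size of an operator by its diagonal blocks.

\begin{lemma}\label{decay}
The numbers
$$
\beta_k=\sup\{\,\varphi(Y)\ :\ Y\in\fM,\ Y\ge0,\ \|P_{k,i}YP_{k,i}\|\le2^{-k}\text{ for all } i\,\}
$$
tend to $0$.
\end{lemma}

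\begin{proof}
Otherwise there are $c>0$ and, for infinitely many $k$, admissible operators $Y_k$ with $\varphi(Y_k)\ge c$. If $R$ is a dyadic projection of level at most $k$, then
$$
\|RY_kR\|=\|Y_k^{1/2}RY_k^{1/2}\|\le\sum_{P_{k,i}\le R}\|Y_k^{1/2}P_{k,i}Y_k^{1/2}\|\le\varphi(R).
$$
In particular $\|Y_k\|\le1$. A weak cluster point $Y$ of this sequence is positive and nonzero, and $\|RY^{1/2}\|^2\le\varphi(R)$ for every dyadic projection $R$.

Define $W$ on dyadic step functions by $W(R\otimes\zeta)=RY^{1/2}\zeta$, for $\zeta\in\cH$. For orthogonal dyadic projections $R_j$,
$$
\Big\|\sum_jR_jY^{1/2}\zeta_j\Big\|^2=\sum_j\|R_jY^{1/2}\zeta_j\|^2\le\sum_j\varphi(R_j)\|\zeta_j\|^2 .
$$
So $W$ extends to a nonzero contraction from $L^2[0,1]\otimes\cH$ to $\cH$. It intertwines $R\otimes B$ with $RB$, for all dyadic projections $R$ and all $B\in\fM'$.

The operators $R\otimes B$ generate $L^\infty[0,1]\,\overline{\otimes}\,\fM'$, which is of type III. Since $\fZ\subset\fM'$, the operators $RB$ generate
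$$
\fX\vee\fM'=(\fX'\cap\fM)'=\fX',
$$
which is of type I. By the polar decomposition of $W$, these two representations have equivalent nonzero subrepresentations. This is a contradiction.
\end{proof}

To construct $Q$ and $\psi$, we use the classification of normal states by Haagerup and St{\o}rmer \cite{HS}. Let $\widetilde{\fM}$ be the crossed product of $\fM$ by a modular group, with dual action $\theta$ and trace $\tau$ satisfying $\tau\circ\theta_s=e^{-s}\tau$. Let $\mathfrak{C}$ be its center. The fixed points of $\theta$ in $\mathfrak{C}$ form $\fZ$. A normal positive functional $\omega$ on $\fM$ has a density $h_\omega$ affiliated with $\widetilde{\fM}$, such that $\theta_s(h_\omega)=e^{-s}h_\omega$. Define $\hat\omega\in\mathfrak{C}_*$ by
$$
\hat\omega(C)=\tau\big(C\,{\bf 1}_{(1,\infty)}(h_\omega)\big).
$$
Then $\hat\omega=\omega$ on $\fZ$, and $\widehat{t\omega}=t\,\hat\omega\circ\theta_{\log t}$ for $t>0$. The map $\omega\mapsto\hat\omega$ is additive on functionals with orthogonal supports. It is unchanged when $\omega$ is transported by a partial isometry whose initial projection dominates its support. The main theorem of \cite{HS} gives, for our type III algebra:
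\begin{itemize}
\item[(a)] $\inf_U\|\omega(U^*\cdot U)-\omega'\|=\|\hat\omega-\hat\omega'\|$, where $U$ runs over the unitaries of $\fM$.
\item[(b)] A positive $\chi\in\mathfrak{C}_*$ is of the form $\hat\omega$ if and only if $\chi\circ\theta_s\ge e^{-s}\chi$ for all $s>0$.
\end{itemize}

\begin{lemma}\label{common}
Let $\varphi_1,\dots,\varphi_m$ be normal states on $\fM$ which agree on $\fZ$. Let $\mathfrak{A}_1,\dots,\mathfrak{A}_m$ be abelian von Neumann subalgebras, and let $\ep>0$. There exist a normal state $\rho$ and unitaries $U_1,\dots,U_m\in\fM$ such that
$$
\rho(U_i^*RU_i)^2\le2\varphi_i(R)+\ep
$$
for all $i$ and all projections $R\in\mathfrak{A}_i$.
\end{lemma}

\begin{proof}
Fix $0<\delta<\min(1,\ep/5)$, and put $\chi_i=\hat\varphi_i-\hat\varphi_1$. Each $\chi_i$ vanishes on the fixed points of $\theta$. It follows that $0$ is in the norm closed convex hull of $\{\chi_i\circ\theta_s\}$. Otherwise some $C\in\mathfrak{C}$ would satisfy $\mathrm{Re}\,\chi_i(\theta_s(C))\ge1$ for all $s$, and the Markov--Kakutani theorem would give a fixed point on which $\chi_i$ does not vanish.

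Composing $m$ such averagings, we obtain a finite probability vector $(\alpha_l)$ and real numbers $s_l$ with $\|\sum_l\alpha_l\,\chi_i\circ\theta_{s_l}\|<\delta$ for all $i$. For large $L$, form a list of positive numbers as follows. Take $\lfloor\alpha_le^{L-s_l}\rfloor$ copies of $e^{s_l-L}$ for each $l$, and add one more term if needed to make the sum equal to $1$. The weights $\alpha_l$ are reproduced up to $O(e^{-L})$, and composition with $\theta_{-L}$ is isometric. Hence, for $L$ large enough, this list $t_1,\dots,t_n$ satisfies
\begin{equation}\label{weights}
\Big\|\sum_rt_r\,\chi_i\circ\theta_{\log t_r}\Big\|<\delta,\qquad i=1,\dots,m.
\end{equation}

By (b), there is a normal state $\sigma_i$ with $\hat\sigma_i=\hat\varphi_i\circ\theta_{\log n}$. Choose isometries $W_1,\dots,W_n\in\fM$ with $\sum_rW_rW_r^*=I$, and set
$$
\omega_i'=\frac1n\sum_r\sigma_i(W_r^*\cdot W_r).
$$
The matrix units $W_rW_s^*$ commute with $\omega_i'$, and $\hat\omega_i'=\hat\varphi_i$. By (a), some unitary conjugate $\omega_i$ of $\omega_i'$ satisfies $\|\omega_i-\varphi_i\|<\delta$.

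Apply Lemma \ref{spreading} to $\omega_i$, the conjugated matrix units, $\mathfrak{A}_i$ and $(t_r)$. It gives a state $\psi_i$ such that $\psi_i(R)^2\le2\varphi_i(R)+2\delta$ on projections of $\mathfrak{A}_i$. This state is an orthogonal sum of transported copies of the functionals $t_r\sigma_i$, so
$$
\hat\psi_i=\sum_rt_r\,\hat\varphi_i\circ\theta_{\log t_r}\circ\theta_{\log n}.
$$
By \eqref{weights}, $\|\hat\psi_i-\hat\psi_1\|<\delta$. Put $\rho=\psi_1$. By (a), there are unitaries $U_i$ with $\|\rho(U_i^*\cdot U_i)-\psi_i\|<\delta$. Then, for projections $R\in\mathfrak{A}_i$,
$$
\rho(U_i^*RU_i)^2\le\psi_i(R)^2+3\delta\le2\varphi_i(R)+5\delta .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} in type ${\mathrm{III}}$]
By Lemma \ref{decay}, choose $k$ with $\beta_k\le\ep$. Write $m=2^k$ and $P_i=P_{k,i}$. Each $P_i$ has central support $I$, so $P_i=S_iS_i^*$ for some isometry $S_i\in\fM$. The states $\varphi_i=m\varphi(S_i\cdot S_i^*)$ all agree with $\varphi$ on $\fZ$. Apply Lemma \ref{common} to these states and to the algebras $\mathfrak{A}_i=S_i^*\fX S_i$, and set
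$$
V=\frac1{\sqrt m}\sum_{i=1}^mS_iU_i,\qquad Q=VV^*,\qquad\psi=\rho(V^*\cdot V).
$$
Then $V$ is an isometry, $Q$ is a projection, and $\psi(Q)=1$.

For every unitary $U\in\fX$ we have $P_iU^*QUP_i=P_i/m$. Hence $\varphi(U^*QU)\le\beta_k$, which gives \eqref{thin}.

For a projection $R\in\fX$ we have $S_i^*RS_j=0$ if $i\ne j$. By convexity,
$$
\psi(R)^2\le\frac1m\sum_i\rho(U_i^*S_i^*RS_iU_i)^2\le\frac2m\sum_i\varphi_i(S_i^*RS_i)+\ep=2\varphi(R)+\ep .
$$
This is \eqref{spread}.
\end{proof}

Since a proper expectation always exists, we also extend the nonuniqueness theorem of \cite{AS} beyond semifinite algebras.

\begin{cor}
If $\fM$ is not of type ${\mathrm I}$, every masa of $\fM$ is the range of at least two conditional expectations.
\end{cor}

For the related failure of norm paving outside the discrete type I case, see Popa and Vaes \cite{PV}.

\section{Proper expectations beyond masas ?}

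Separability cannot be dropped from Theorem \ref{main}. Popa \cite{P} showed that the ultrapower of a singular masa of a ${\mathrm{II}}_1$ factor has the unique state extension property. Such a masa has only one conditional expectation, which is then proper.

In the separable case, Theorem \ref{typeI} suggests two further problems. The first concerns the expectations which are proper.

\begin{question}
Let $\fX$ be a masa in a factor of type ${\mathrm{II}}_\infty$ or ${\mathrm{III}}$. Is every proper expectation onto $\fX$ a pointwise weak limit of conjugations by unitaries of $\fX$ ?
\end{question}

The second asks for a noncommutative version of Lemma \ref{round}.

\begin{question}
Let $\mathfrak{R}\subset\LH$ be the hyperfinite ${\mathrm{II}}_1$ factor. Let $\bE:\LH\to\mathfrak{R}'$ be a conditional expectation whose restriction to $\mathfrak{R}$ is the trace. Does $\bE(T)$ always belong to the weakly closed convex hull of the operators $U^*TU$, where $U$ runs over the unitaries of $\mathfrak{R}$ ?
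\end{question}

\begin{thebibliography}{99}

\bibitem{ABG} S. Abbasi-Zadeh, N. Bansal, G. Guruganesh, A. Nikolov, R. Schwartz and M. Singh, Sticky Brownian rounding and its applications to constraint satisfaction problems, Proc. ACM-SIAM Symposium on Discrete Algorithms, 2020.

\bibitem{AS} C. A. Akemann and D. Sherman, Conditional expectations onto maximal abelian $\ast$-subalgebras, J. Operator Theory 68 (2012), 597--607.

\bibitem{Be} I. D. Berg, An extension of the Weyl--von Neumann theorem to normal operators, Trans. Amer. Math. Soc. 160 (1971), 365--371.

\bibitem{B} J.-C. Bourin, Compressions and pinchings, J. Operator Theory 50 (2003), 211--220.

\bibitem{BL} J.-C. Bourin and E.-Y. Lee, Pinchings and positive linear maps, J. Funct. Anal. 270 (2016), 359--374.

\bibitem{HS} U. Haagerup and E. St{\o}rmer, Equivalence of normal states on von Neumann algebras and the flow of weights, Adv. Math. 83 (1990), 180--262.

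\bibitem{KS} R. V. Kadison and I. M. Singer, Extensions of pure states, Amer. J. Math. 81 (1959), 383--400.

\bibitem{KeS} M. Kennedy and P. Skoufranis, The Schur--Horn problem for normal operators, Proc. London Math. Soc. 111 (2015), 354--380.

\bibitem{LM} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, SIAM J. Comput. 44 (2015), 1573--1582.

\bibitem{M} D. Maharam, Decompositions of measure algebras and spaces, Trans. Amer. Math. Soc. 69 (1950), 142--160.

\bibitem{P} S. Popa, A ${\mathrm{II}}_1$ factor approach to the Kadison--Singer problem, Comm. Math. Phys. 332 (2014), 379--414.

\bibitem{PV} S. Popa and S. Vaes, Paving over arbitrary MASAs in von Neumann algebras, Anal. PDE 8 (2015), 1001--1023.

\end{thebibliography}

\end{document}
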